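\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{A short proof of strong uniform expansion in $\mathrm{SL}(2,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breuillard and Gamburd that all Cayley graphs of $\SL(2,p)$ are expanders when $p$ avoids a sparse set of primes. A congruence between traces takes the place of the strong Tits alternative and the theory of heights.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

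A finite graph is a \emph{$c$-expander} if every set $A$ containing at most half of the vertices has at least $c|A|$ neighbours outside $A$; see \cite{HLW} for background. We are concerned with the Cayley graphs of a finite group $G$, in which $x$ is joined to $sx$ for each $s$ in a symmetric generating set.

In bounded degree, expansion can be read from the spectrum. Let $G$ act by left translation on the space $\ell^2_0(G)$ of functions of mean zero. The \emph{spectral gap} of a generating pair $(a,b)$ is $1$ minus the largest eigenvalue of $\frac14(a+a^{-1}+b+b^{-1})$ on this space, that is,
\begin{equation}\label{gap}
\gap(a,b)=\frac14\min_{f\in\ell^2_0(G),\ \|f\|=1}\bigl(\|af-f\|^2+\|bf-f\|^2\bigr).
\end{equation}
Its minimum over all generating pairs is the \emph{uniform spectral gap} of $G$.

Lubotzky and Weiss \cite{LW} asked whether expansion in a family of groups is independent of the generators. This fails for certain semidirect products \cite{ALW} and for the symmetric groups \cite{Kas}. For $\SL(2,p)$, Bourgain and Gamburd \cite{BG} proved expansion whenever the girth is logarithmic. Breuillard and Gamburd \cite{BrG} then removed all conditions on the generators, at the cost of discarding a few primes. The purpose of this note is to give a simpler proof of their result.

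\begin{theorem}[\cite{BrG}]\label{main}
One can choose $\varepsilon(\delta)>0$ for each $\delta>0$, with $\varepsilon(\delta)\to0$ as $\delta\to0$, so that for every $X>1$
\[
\#\{p<X \text{ prime}: \SL(2,p)\text{ has uniform spectral gap}<\delta\}\le X^{\varepsilon(\delta)}.
\]
\end{theorem}

The argument does not depend on the number of generators, so it also gives the first corollary of \cite{BrG}.

\begin{corollary}[\cite{BrG}]\label{cor}
One can choose $\varepsilon(c)>0$ for each $c>0$, with $\varepsilon(c)\to0$ as $c\to0$, so that for every $X>1$, at most $X^{\varepsilon(c)}$ of the groups $\SL(2,p)$ with $p<X$ have a connected Cayley graph that is not a $c$-expander.
\end{corollary}

The proof in \cite{BrG} uses Breuillard's strong Tits alternative \cite{B1,B3}, an effective arithmetic Nullstellensatz, estimates for commutators of random walks, and a modification of the proof in \cite{BG}. Becker and Breuillard \cite{BB2} have extended the theorem to groups of Lie type of bounded rank, by means of their anti-concentration bounds \cite{BB1}. Both proofs rest on the height gap theorem \cite{B2}. That theorem was first proved using results of Bilu and Zhang on points of small height. Chen, Hurtado and Lee \cite{CHL} found a shorter proof using almost laws in compact groups. In either case, further work with heights is needed to pass from the height gap to free subgroups or to anti-concentration.

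Apart from textbook algebra, we quote only two results, both of which also underlie \cite{BrG}: the girth theorem of \cite{BG}, in its published form, and Dickson's list of the subgroups of $\SL(2,p)$. The passage from arbitrary generators to generators of large girth is proved in full, without heights or random walks. The main new observation is that, for a prime $q$,
\[
\frac1q\Bigl(\tr(a^q)\tr(b^q)-\tr\bigl((ab)^q\bigr)-\tr\bigl((ab^{-1})^q\bigr)\Bigr)
\]
is a polynomial with \emph{integer} coefficients in the traces of $a$, $b$ and $ab$. Because of the factor $1/q$, it is small when the eigenvalues involved lie near the unit circle. This leads directly to an absolute value for which one of four explicit pairs of words plays ping-pong.

Several ideas are borrowed. Choosing an absolute value and then playing ping-pong is the method of Tits \cite{Tits}. Frobenius congruences were used to bound heights in tori by Dobrowolski \cite{Dob} and by Amoroso and David \cite{AD}. The polynomial above plays the role that the trace of an almost law plays in \cite{CHL}. Deducing girth bounds modulo $p$ from uniform freeness is due to Breuillard \cite{B1,B3}, and counting the primes at which such a deduction fails is the plan of \cite{BrG}. Lemmas \ref{elim} and \ref{escape} are standard, and we include their short proofs.

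\section{Proofs}

The plan is as follows. We write down a polynomial $F(a,b)$ and four pairs of words in $a,b$ such that, in characteristic zero, one of the pairs is free whenever $F(a,b)\ne0$. By elimination, any four given relations, one for each pair, are then compatible with $F\neq0$ modulo only a few primes. Summing over all short relations, we find that for most primes one of the pairs has logarithmic girth, and \cite{BG} applies. The outcome is the following statement, which contains both Theorem \ref{main} and Corollary \ref{cor}.

\begin{theorem}[reformulation for arbitrary generating sets]\label{mainbis}
For each $\varepsilon>0$ there are $\kappa>0$ and a set of primes $\mathcal P$, with $|\mathcal P\cap[1,X]|\le X^\varepsilon$ for all $X>1$, such that
\[
\max_{s\in S}\|sf-f\|\ge\kappa\|f\|
\]
for every prime $p\notin\mathcal P$, every generating set $S$ of $\SL(2,p)$ and every $f\in\ell^2_0(\SL(2,p))$.
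\end{theorem}

By a \emph{relation} of a pair $(u,v)$ we mean a nonempty reduced word $r$ in two letters and their inverses such that $r(u,v)=1$. A pair with no relation is \emph{free}.

\subsection{Free pairs}

For $2\times2$ matrices $a,b$ of determinant $1$, put
\[
x=\tr a,\qquad y=\tr b,\qquad z=\tr(ab),\qquad w=\tr(ab^{-1}).
\]
Since $b+b^{-1}$ is the scalar $y$, we have $w=xy-z$.

Fix once and for all a prime $q>2^{27}$. Let $T\in\Z[t]$ be the Chebyshev polynomial defined by $T(\lambda+\lambda^{-1})=\lambda^q+\lambda^{-q}$. Modulo $q$ we have $T(t)\equiv t^q$ and $x^qy^q=(z+w)^q\equiv z^q+w^q$. Hence
\[
E=\frac{T(x)T(y)-T(z)-T(w)}{q}
\]
belongs to $\Z[x,y,z]$. Its degree is at most $2q$. Define also
\begin{align*}
\Delta&=x^2+y^2+z^2-xyz-4=x^2+y^2-zw-4,\\
\Delta_t&=t^2-4-\Delta=t^2-x^2-y^2+zw\qquad(t=x,y,z,w),\\
F&=E\,\Delta\,\Delta_x\Delta_y\Delta_z\Delta_w\in\Z[x,y,z].
\end{align*}
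We write $F(a,b)$ for the value of $F$ at the traces of $a$, $b$, $ab$. Note that
\begin{equation}\label{nonzero}
F(a_0,b_0)\ne0\quad\text{for}\quad
a_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
b_0=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
\end{equation}
Indeed, here $(x,y,z,w)=(2,2,0,4)$, so $\Delta=4$, $\Delta_t=t^2-8\neq0$ and $qE=4-T(4)<0$.

Let $N=30q$. To $(a,b)$ we attach the four \emph{test pairs}
\[
(u,v)=(g^N,\,hg^Nh^{-1}),\qquad
(g,h)=(a,b),\ (b,a),\ (ab,b^{-1}),\ (ab^{-1},b).
\]
They consist of words of length at most $3N$ in $a,b$.

\begin{proposition}\label{free}
If $a,b\in\SL(2,\Qbar)$ and $F(a,b)\ne0$, then one of the four test pairs is free.
\end{proposition}

Fix such $a,b$. For the rest of this subsection $E,F,\Delta,\Delta_t$ denote the values at $(a,b)$. Given an absolute value on $\Qbar$, let $\Lambda\ge1$ be the largest absolute value of an eigenvalue of $a$, $b$, $ab$ or $ab^{-1}$, and put $R=\Lambda^{3q}$. The four traces have absolute value at most $2\Lambda$, so
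\begin{equation}\label{upper}
|\Delta|\le16\Lambda^2,\qquad|\Delta_t|\le16\Lambda^2.
\end{equation}

\begin{lemma}\label{place}
There is an absolute value on $\Qbar$ for which $|F|\ge1$, $|E|\le R$ and $16\Lambda^2\le R$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is an algebraic integer. Its norm is a nonzero integer, so $|F|\ge1$ for some embedding of $\Qbar$ in $\mathbb C$. Since $|T(t)|\le2\Lambda^q$ for each of the four traces $t$, we have $|E|\le8\Lambda^{2q}/q\le R$. By \eqref{upper} and the choice of $q$,
\[
1\le|F|\le\frac{8\Lambda^{2q}}{q}\,(16\Lambda^2)^5\le\frac{\Lambda^{2q+10}}{16}.
\]
Thus $16\Lambda^2\le\Lambda^{2q+12}\le R$.

If $F$ is not an algebraic integer, then $|F|>1$ for some ultrametric absolute value. Now $|x|,|y|,|z|\le\Lambda$, and $F$ is an integer polynomial in $x,y,z$, so $\Lambda>1$. Every positive power of an ultrametric absolute value is again one, so we may assume that $\Lambda\ge16$. Then $16\Lambda^2\le R$. Finally $|E|\le\Lambda^{2q}\le R$, because $E$ is an integer polynomial of degree at most $2q$.
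\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
Take the absolute value given by Lemma \ref{place}. Then $R\ge16$ and $\Lambda>1$. Each of the six factors of $F$ has absolute value at most $R$, and $|F|\geq 1$. So each of them has absolute value in $[R^{-5},R]$.

Among the four pairs $(g,h)$, choose one in which $g$ has an eigenvalue $\lambda$ with $|\lambda|=\Lambda$. Put $t=\tr g$. The triple $(t,\tr h,\tr gh)$ is one of $(x,y,z)$, $(y,x,z)$, $(z,y,x)$, $(w,y,x)$. The polynomial $\Delta$ is symmetric in $x,y,z$ and is unchanged when $z$ and $w$ are exchanged, so in all four cases
\[
\Delta=t^2+(\tr h)^2+(\tr gh)^2-t\,(\tr h)(\tr gh)-4.
\]
Conjugate so that $g=\mathrm{diag}(\lambda,\lambda^{-1})$, and let $H=(\lambda-\lambda^{-1})h$. The diagonal entries of $H$ are
\[
H_{11}=\tr gh-\lambda^{-1}\tr h,\qquad H_{22}=\lambda\tr h-\tr gh.
\]
Multiplying them, and then using $\det H=t^2-4$, we get
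\[
H_{11}H_{22}=\Delta_t,\qquad H_{12}H_{21}=-\Delta.
\]
After a further conjugation by a diagonal matrix, $H_{12}=1$ and $H_{21}=-\Delta$. Also $|H_{11}|,|H_{22}|\le4\Lambda^2\le R$, while $|H_{11}H_{22}|\ge R^{-5}$. Therefore
\begin{equation}\label{entries}
R^{-6}\le|H_{ij}|\le R\qquad\text{for all }i,j.
\end{equation}

On $\mathbb P^1(\Qbar)=\Qbar\cup\{\infty\}$, the elements $h$ and $h^{-1}$ act as $H$ and its adjugate, which also satisfies \eqref{entries}. Let
\[
U=\{\zeta\in\mathbb P^1(\Qbar): |\zeta|<R^{-9}\text{ or }|\zeta|>R^9\},
\]
where $|\infty|=\infty$. A point of $U$ is represented by a vector with one coordinate equal to $1$ and the other of absolute value less than $R^{-9}$. After applying $H$ or its adjugate, both coordinates have absolute value between $R^{-6}-R^{-8}\ge R^{-7}$ and $R+R^{-8}\le R^2$. Hence $hU$ and $h^{-1}U$ are disjoint from $U$.

The element $u=g^N$ multiplies $|\zeta|$ by $\Lambda^{2N}=R^{20}$, so all its nonzero powers map the complement of $U$ into $U$. With $v=huh^{-1}$, it follows that
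\[
u^k(hU)\subset U,\qquad v^k(U)\subset hU\qquad(k\ne0).
\]
Every nonempty reduced word in $u,v$ is conjugate to one that begins and ends with a nonzero power of $u$. Such a word maps $hU$ into $U$, so it is not the identity.
\end{proof}

\subsection{Elimination}

Let $\|f\|_1$ denote the sum of the absolute values of the coefficients of a polynomial $f$. This norm is submultiplicative. For an integer $d\ge2$, say that a system $f_0,\dots,f_k\in\Z[x_1,\dots,x_m]$ has \emph{size at most $d$} if $k\le d$, $\deg f_j\le d$ and $\|f_j\|_1\le2^d$ for all $j$. The next lemma is Kronecker's elimination method, with crude bounds.

\begin{lemma}\label{elim}
A system of size at most $d$ with no common zero in $\Qbar^{\,m}$ has a common zero in $\Fp^m$ for at most $d^{5^m}$ primes $p$.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume that $f_0\ne0$. If $f_0$ is constant, as it is when $m=0$, then $p$ must be one of its at most $d$ prime divisors.

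Otherwise let $e=\deg f_0\ge1$. The homogeneous part of $f_0$ of degree $e$ takes a value $c\ne0$ at some point $(c_1,\dots,c_{m-1},1)$ with $c_i\in\{0,\dots,d\}$. Make the substitution $x_i\mapsto x_i+c_ix_m$ for $i<m$, which is invertible over $\Z$. The coefficient of $x_m^e$ in $f_0$ is now $c$, and $\|f_j\|_1\le2^d(d+1)^d$. With a new variable $Y$, put $f=\sum_jY^jf_j$, so that $\|f_0\|_1\le\|f\|_1\le2^d(d+1)^{d+1}\le2^{2d^2}$. Let
\[
\rho=\sum_{l=0}^{d^2}\rho_l(x_1,\dots,x_{m-1})\,Y^l
\]
be the resultant of $f_0$ and $f$ in $x_m$, taken with formal degrees $e$ and $d$. It is a Sylvester determinant of order at most $2d$, so $\deg\rho_l\le2d^2$ and $\|\rho\|_1\le\|f_0\|_1^d\|f\|_1^e\le2^{4d^3}$. Thus the system $(\rho_l)$ has size at most $d^5$.

A common zero of the $f_j$ modulo $p$ projects to a common zero of the $\rho_l$ modulo $p$. On the other hand, for $\xi\in\Qbar^{\,m-1}$ we have
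\[
\rho(\xi,Y)=c^d\prod_\theta\Bigl(\sum_jY^jf_j(\xi,\theta)\Bigr),
\]
where $\theta$ runs over the $e$ roots of $f_0(\xi,\cdot)$, with multiplicity. By hypothesis no factor is the zero polynomial in $Y$. So the $\rho_l$ have no common zero over $\Qbar$, and the induction hypothesis applies to them.
\end{proof}

\subsection{Counting primes}

For $n\ge0$, let $\mathcal B_n$ be the set of primes $p$ for which there are $a,b\in\SL(2,p)$ such that $F(a,b)\ne0$ and each of the four test pairs has a relation of length at most $n$. These sets increase with $n$, and $\mathcal B_0$ is empty.

\begin{lemma}\label{count}
There is an absolute constant $C>1$ such that $|\mathcal B_n|\le C^n$ for all $n$.
\end{lemma}

\begin{proof}
Let $n\geq1$. There are at most $5^{4n}$ quadruples $(r_1,\dots,r_4)$ of nonempty reduced words of length at most $n$. Fix one, call the test pairs $(u_i,v_i)$, and consider the equations
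\[
\det a=\det b=1,\qquad \eta F(a,b)=1,\qquad r_i(u_i,v_i)=1\quad(1\le i\le4),
\]
with $a^{-1}$ and $b^{-1}$ written as adjugates. These are $19$ polynomial equations over $\Z$ in $9$ unknowns, namely $\eta$ and the entries of $a$ and $b$. An entry of a word of length $\ell\le3Nn$ in $a,b$ is a signed sum of $2^{\ell-1}$ monomials of degree $\ell$. So the system has size at most $C_1n$, where $C_1$ is absolute. By Proposition \ref{free} it has no solution over $\Qbar$. Applying Lemma \ref{elim} and summing over the quadruples, we get $|\mathcal B_n|\le5^{4n}(C_1n)^{5^9}\le C^n$ for a suitable $C$.
\end{proof}

\subsection{Escape from $F=0$}

The following is a case of the escape lemma of Eskin, Mozes and Oh \cite{EMO}. A proof by linearisation, like the one below, is given in \cite{BB1}.

\begin{lemma}\label{escape}
There is an absolute constant $M$ such that, for every large prime $p$ and every generating set $S$ of $G=\SL(2,p)$, some words $a,b$ of length at most $M$ in $S\cup S^{-1}$ satisfy $F(a,b)\ne0$.
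\end{lemma}

\begin{proof}
Take $p$ not dividing the integer $F(a_0,b_0)$ of \eqref{nonzero}, and regard $F$ as a function $G\times G\to\Fp$. Its right translates are polynomials of bounded degree in the eight matrix entries, so they span a space of dimension at most some absolute constant $M$. Let $V_k$ be the span of the translates of $F$ by pairs of words of length at most $k$. These spaces increase, so $V_k=V_{k+1}$ for some $k\le M$. This $V_k$ is stable under $(s,1)$ and $(1,s)$ for $s\in S$, hence under $G\times G$. It therefore contains the translate of $F$ by $(a_0,b_0)$, which is nonzero at $(1,1)$. So one of the translates spanning $V_k$ is nonzero at $(1,1)$, as required.
\end{proof}

\subsection{Girth implies gap}

\begin{theorem}[{Bourgain--Gamburd \cite[Theorem 3]{BG}}]\label{BGthm}
For each $\tau>0$ there is $\delta_0>0$ such that, for all sufficiently large primes $p$, every generating pair $(u,v)$ of $\SL(2,p)$ with no relation of length at most $\tau\log p$ has $\gap(u,v)\ge\delta_0$.
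\end{theorem}

In \cite{BG} this is phrased for a family with one generating set for each prime. The form above is the case where one selects, for each $p$, the admissible pair with the smallest gap.

The hypothesis that $u,v$ generate is automatic for large $p$. Indeed, by Dickson's classification \cite{Dick}, a proper subgroup of $\SL(2,p)$ is metabelian or has order at most $120$. A pair in such a subgroup satisfies $[[u,v],[u^{-1},v]]=1$ or $u^k=1$ with $1\le k\le120$, and so has a relation of length at most $120$.

\subsection{Proof of Theorem \ref{mainbis}}

Put $\tau=\varepsilon/\log C$, and let $\mathcal P$ be the set of primes $p$ such that $p\in\mathcal B_{\lfloor\tau\log p\rfloor}$. For $X>1$, Lemma \ref{count} gives
\[
|\mathcal P\cap[1,X]|\le|\mathcal B_{\lfloor\tau\log X\rfloor}|\le C^{\tau\log X}=X^\varepsilon.
\]

Let $p\notin\mathcal P$ be large in terms of $\varepsilon$, and let $S$ generate $\SL(2,p)$. Choose $a,b$ as in Lemma \ref{escape}. Since $F(a,b)\ne0$ and $p\notin\mathcal P$, one of the test pairs $(u,v)$ has no relation of length at most $\tau\log p$. This pair generates $\SL(2,p)$, and $\gap(u,v)\ge\delta_0$ by Theorem \ref{BGthm}. By \eqref{gap}, each $f\in\ell^2_0(\SL(2,p))$ is moved a distance at least $\sqrt{2\delta_0}\,\|f\|$ by $u$ or by $v$. These are words of length at most $3NM$ in $S\cup S^{-1}$, so the triangle inequality gives
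\[
\max_{s\in S}\|sf-f\|\ge\frac{\sqrt{2\delta_0}}{3NM}\,\|f\|.
\]

There remain finitely many primes, each with finitely many generating sets $S$. For each of them, $\max_{s\in S}\|sf-f\|$ has a positive minimum on the unit sphere of $\ell^2_0$, because this sphere contains no invariant vector. Taking $\kappa$ small enough covers these cases too. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Let $\varepsilon,\kappa,\mathcal P$ be as in Theorem \ref{mainbis}, and let $G=\SL(2,p)$ with $p\notin\mathcal P$. By \eqref{gap}, the uniform spectral gap of $G$ is at least $\kappa^2/4$.

Call an exponent $\varepsilon>0$ \emph{admissible} for $\delta$ if the set in Theorem \ref{main} has at most $X^\varepsilon$ elements for all $X>1$. The exponent $1$ is always admissible, and we have just shown that any given $\varepsilon>0$ is admissible for all small enough $\delta$. So we may take $\varepsilon(\delta)$ to be $\delta$ plus the infimum of the admissible exponents. This proves Theorem \ref{main}.

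For the corollary, let $S$ be a symmetric generating set of $G$ and let $A\subset G$ have $|A|\le|G|/2$. The function $f=\mathbf 1_A-|A|/|G|$ lies in $\ell^2_0(G)$ and satisfies $\|f\|^2\ge|A|/2$ and $\|sf-f\|^2=2|sA\setminus A|$. Hence $|sA\setminus A|\ge\kappa^2|A|/4$ for some $s\in S$. Every connected Cayley graph of $G$ is therefore a $\kappa^2/4$-expander, and we define $\varepsilon(c)$ in the same way as $\varepsilon(\delta)$. \qed

\end{document}
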